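\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}

\begin{document}

\title{Best Constants and Maximizers for Strichartz Inequalities on the Torus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We estimate the amount by which the best constant in the $L^4$ Strichartz inequality on $[0,B]\times\T$ exceeds the compactness threshold $B/\pi$. For all $B$ outside a union of exponentially short intervals, we determine this amount up to absolute constants. It is exponentially small in $B$, at a rate which depends on the arithmetic of $B/\pi$, and its reciprocal measures the width of the maximizers in Fourier space. We also prove that maximizers exist for the $L^p$ inequality for every $p\in(2,6)$ when $B$ is small, and for every $B\notin\pi\N$ when $p$ is close to $4$.
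\end{abstract}

\section{Introduction}

Let $\T=\mathbb R/(2\pi\Z)$, and let $T_t=e^{it\partial_x^2}$ be the Schr\"odinger group on $L^2(\T)$. This paper concerns the best constants and the maximizers for the inequalities
\begin{equation}\label{Strich}
\int_0^B\int_\T|T_tu(x)|^p\,dx\,dt\le C_{p,B}\|u\|_{L^2(\T)}^p .
\end{equation}
For $p=4$ the inequality goes back to Bourgain \cite{bourgain}. Deng, Fan, Guo, Guo and Luo \cite{DFGGL} recently proved that it holds for all $2<p<6$ and all $B>0$. It fails for $p\ge6$.

Let $J_{B,1}$ be the best constant for $p=4$. Adapting Kunze's work on the line \cite{kunze}, Adekoya and Albert \cite[Theorem 2.1]{AA} proved that $J_{B,1}\ge B/\pi$, and that all maximizing sequences are precompact, up to translations in Fourier space, exactly when the inequality is strict. They found that equality holds for $B\in\pi\N$, and verified strict inequality with computer assistance for $B$ less than about $2.6$. More recently Herr, Hundertmark, Marzuola and Van Hoose \cite{HHMV} showed that, in a regime equivalent to small $B$, the maximizers are analytic and the best constant is asymptotically at least that of the problem on the line.

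Compactness is thus governed by the gap
$$
\Gamma_B=J_{B,1}-B/\pi .
$$
Our main result, Theorem \ref{gapthm}, gives its size. For example, if $B=\pi(N+\beta)$ with $0<\beta<1$ fixed, then as $N\to\infty$,
$$
\Gamma_B\asymp e^{-Ns/(s-1)}\ \text{ if $\beta$ has denominator $s$},\qquad
\Gamma_B=e^{-N+o(N)}\ \text{ if $\beta$ is irrational}.
$$
Theorem \ref{widththm} replaces the compactness statement of \cite{AA} by an explicit inequality, and shows that $1/\Gamma_B$ is the width of the maximizers in Fourier space. Theorem \ref{pthm} extends the compactness statement to exponents $p\ne4$.

Our starting point is an identity (Lemma \ref{formula}) which is a form of the computation behind the bilinear estimate of Moyua and Vega \cite{MV}; see also \cite{HHMV}. An upper bound for $\Gamma_B$ can be read off from it. We show that this bound is attained, up to a constant, by waves with very many frequencies which focus just after $t=0$. Theorem \ref{widththm} comes from cutting $\hat u$ into random blocks, a device in the spirit of the IMS localization formula. On the line, a direct proof of tightness was given by Hundertmark and Lee \cite{HL}.

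Two questions are not fully settled here. On an exceptional set of values of $B/\pi$, of measure $O(N^2e^{-N/2})$ in $[N,N+1]$, our bounds for $\Gamma_B$ differ by more than a constant factor. And for $p\ne4$ we do not treat every $B$.

Section \ref{sec:main} states the results, and Section \ref{sec:prelim} contains preliminary lemmas. The gap is estimated in Section \ref{sec:gap}, and the width in Section \ref{sec:width}. Section \ref{sec:p} deals with other exponents, and Section \ref{sec:DM} gives an application to dispersion-managed fibers.

\section{Notation and statement of main results}\label{sec:main}

We write $e(y)=e^{2\pi iy}$, $\{y\}$ for the fractional part of $y$, and $\|y\|$ for the distance from $y$ to $\Z$. The letters $c$ and $C$ denote positive constants, which are absolute unless stated otherwise, and $X\asymp Y$ means $cY\le X\le CY$.

We identify $u\in L^2(\T)$ with the sequence $a\in\ell^2(\Z)$ for which
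$$
T_tu(x)=(2\pi)^{-1/2}\sum_n a_ne^{i(nx-n^2t)},
$$
and put $\rho_n=|a_n|^2$, so that $\|u\|_{L^2}^2=\sum\rho_n$. When this sum is $1$, a \emph{median} of $u$ is an integer $n_0$ such that $\sum_{n>n_0}\rho_n\le\frac12$ and $\sum_{n<n_0}\rho_n\le\frac12$. As in \cite{AA}, let
$$
W_B(u)=\int_0^B\int_\T|T_tu|^4\,dx\,dt,\qquad J_{B,1}=\sup_{\|u\|_{L^2}=1}W_B(u).
$$
Maximizers and maximizing sequences are normalized in $L^2$. Translations in Fourier space, $u\mapsto e^{imx}u$ with $m\in\Z$, preserve the left side of \eqref{Strich}.

Throughout, $b=B/\pi$. Since $\Gamma_B=0$ for $b\in\N$, suppose $b\notin\N$, and define
$$
\theta_l=\{lb\},\qquad \omega_l=\{-lb\},\qquad S(m)=\sum_{l=1}^m\frac{\omega_l}{l}.
$$
Let $K=K(b)$ be the least integer with $S(K)>b/2$; it exists by Lemma \ref{arith}. Let $q=q(b)$ be the least denominator of a rational number in the open interval $(b-e^{-b/2},b)$. Thus $q=1$ exactly when $\{b\}<e^{-b/2}$. We call $b$ \emph{exceptional} if $2\le q(b)<b$. The exceptional points of $[N,N+1]$ lie in $O(N^2)$ intervals of length $e^{-N/2}$.

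\begin{thm}\label{gapthm}
Suppose $b\notin\N$.

(i) If $q\ge2$, then
$$
\frac{c\,e^{-Cb/q}}{K}\le\Gamma_B\le\frac1{2K}.
$$
In particular, $\Gamma_B\asymp1/K$ if $b$ is not exceptional.

(ii) If $q=1$, then $\Gamma_B\asymp\sqrt{\{b\}}\,e^{-b/4}$.
\end{thm}

It follows that $\Gamma_B>0$, and hence that maximizers exist, for $b\notin\N$. Our interest is in the size of $\Gamma_B$, which in many cases can be written in closed form.

\begin{corollary}\label{rates}
In (i) and (ii), let $b=N+\beta$, with $N\in\N$ and $\beta\in(0,1)$ fixed.

(i) If $\beta=k/s$ in lowest terms, then $\Gamma_B\asymp e^{-Ns/(s-1)}$, with constants depending on $s$.

(ii) If $\beta$ is irrational, then $\Gamma_B=e^{-N+o(N)}$. If $\beta$ is also not a Liouville number, then for $N\ge N_0(\beta)$ we have, with absolute constants,
$$
\Gamma_B\asymp e^{-N+\xi(\beta)},\qquad \xi(\beta)=\sum_{l=1}^\infty\frac{1-2\{l\beta\}}{l}.
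$$

(iii) If $N\in\N$ and $0<\eta\le1/(4N)$, then $\Gamma_{\pi(N-\eta)}\asymp\eta\,e^{-N}$. If $N\in\N\cup\{0\}$ and $0<\eta<e^{-(N+1)/2}$, then $\Gamma_{\pi(N+\eta)}\asymp\sqrt\eta\,e^{-N/4}$.
\end{corollary}

The series $\xi$ is a classical one, connected with work of Davenport and Wilton; see \cite{BM}.

\bigskip
{\it Remark.} The factor $e^{-Cb/q}$ in Theorem \ref{gapthm} cannot be omitted. Indeed, $\Gamma_B$ is continuous in $B$, because $0\le J_{B+\epsilon,1}-J_{B,1}\le J_{\epsilon,1}\to0$ by part (ii). Let $b$ decrease to $N+k/s$, with $k/s$ as in the corollary and $N$ large. Then $q=s$, and $\omega_l\to1$ for the multiples $l$ of $s$. Hence eventually $K\asymp e^{Ns/(s+1)}$ and $K\Gamma_B\asymp e^{-2Ns/(s^2-1)}$, with constants depending on $s$.

\begin{thm}\label{widththm}
Suppose $b\notin\N$ and $\|u\|_{L^2}=1$.

(i) If $n_0$ is a median of $u$, then for every $R>0$,
\begin{equation}\label{tail}
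\sum_{|n-n_0|>R}\rho_n\le\frac4{\Gamma_B}\Big(J_{B,1}-W_B(u)+\frac1R\Big).
\end{equation}

(ii) If $u$ is a maximizer, then $\sum_{n,m}|n-m|\rho_n\rho_m\le1/\Gamma_B$.

(iii) If $u$ is a maximizer and $b>1$ is not exceptional, then also $\sum_{n,m}|n-m|\rho_n\rho_m\ge c/\Gamma_B$.
\end{thm}

By \eqref{tail}, a maximizing sequence whose medians have been translated to $0$ is tight in $\ell^2(\Z)$, and therefore precompact. This is the compactness assertion of \cite[Theorem 2.1]{AA}.

For $2<p<6$, say that the pair $(p,B)$ is \emph{compact} if every maximizing sequence for \eqref{Strich} has a subsequence which converges in $L^2(\T)$ after translations in Fourier space. The limit is then a maximizer.

\begin{thm}\label{pthm}
(i) For every $p\in(2,6)$ there is $B_p>0$ such that $(p,B)$ is compact for $0<B<B_p$.

(ii) For every $B\notin\pi\N$ there is $\epsilon_B>0$ such that $(p,B)$ is compact for $|p-4|<\epsilon_B$.

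(iii) If $B\in\pi\N$, then $(p,B)$ is not compact for any $p\in(2,6)$.
\end{thm}

\section{Preliminary results}\label{sec:prelim}

For $l\in\Z$ define
$$
h_l(y)=\sum_na_{n+l}\bar a_n\,e(-ny),\qquad R_l=\int_0^1|h_l|^2\,dy=\sum_n\rho_n\rho_{n+l}.
$$
If $\|a\|_{\ell^2}=1$, then
\begin{equation}\label{basic}
|h_l|\le1,\qquad R_l\le R_0,\qquad 2\sum_{l\ge1}R_l=1-R_0 .
\end{equation}
Put $E(a)=W_B(u)-b\|u\|_{L^2}^4$. Then $\Gamma_B$ is the best constant in the inequality $E(a)\le\Gamma_B\|a\|_{\ell^2}^4$.

\begin{lemma}\label{formula}
For all $a\in\ell^2(\Z)$,
\begin{equation}\label{E}
E(a)=-\frac b2R_0+\sum_{l\ge1}\frac{E_l}{l},\qquad E_l=\int_0^{\theta_l}|h_l|^2\,dy-\theta_lR_l .
\end{equation}
Moreover $E_l\le\omega_lR_l$.
\end{lemma}

\begin{proof}
The coefficient of $e^{ilx}$ in $|T_tu|^2$ has modulus $|h_l(lt/\pi)|/(2\pi)$, and $|h_{-l}(-y)|=|h_l(y)|$. By Parseval's theorem,
$$
W_B(u)=\frac12\sum_{l\in\Z}\int_0^b|h_l(ls)|^2\,ds=\frac b2\|a\|_{\ell^2}^4+\sum_{l\ge1}\frac1l\int_0^{lb}|h_l(y)|^2\,dy .
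$$
Since $h_l$ has period $1$, the last integral equals $lbR_l+E_l$. As $2\sum_{l\ge1}R_l=\|a\|_{\ell^2}^4-R_0$, this gives \eqref{E}. Finally, $E_l=0$ if $\theta_l=0$, and otherwise $E_l\le(1-\theta_l)R_l=\omega_lR_l$.
\end{proof}

\begin{lemma}\label{arith}
Suppose $b\notin\N$, and write $\omega=\omega_1$.

(i) If $M\ge m\ge1/(4\omega)$ are integers, then $S(M)-S(m)\ge\frac1{16}\log(M/m)-C$.

(ii) $K$ is finite, $K\omega\ge1/4$, and $b/2-1\le\log K\le\log(1/\omega)+C(1+b)$.
\end{lemma}

\begin{proof}
Let $P(n)=\sum_{l\le n}\omega_l$. We claim that $P(n)\ge n/16$ for $n\ge4/\omega$. Put $k_0=\lfloor n/2\rfloor\ge n/4$. Suppose first that $\|kb\|\ge1/4$ for some $k\le k_0$. Then $\omega_l+\omega_{l+k}\ge1/4$ for all $l$, and summing over $l\le n-k$ proves the claim. Otherwise, induction on $k$ gives $k\|b\|<1/4$ for all $k\le k_0$. Since $k_0\omega\ge1$, we must have $\|b\|=\{b\}$. Then $\omega_l>3/4$ for $l\le k_0$, and the claim again follows.

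Summation by parts now gives (i):
$$
S(M)-S(m)\ge-1+\sum_{m<n<M}\frac{P(n)}{n(n+1)}\ge-1+\frac1{16}\sum_{16m\le n<M}\frac1{n+1}.
$$

Taking $m=\lceil1/\omega\rceil$ in (i) shows that $K$ is finite and gives the upper bound for $\log K$. The lower bound follows from $S(K)\le1+\log K$. Since $\omega_l\le l\omega$, we have $K\omega\ge S(K)>b/2$. This gives $K\omega\ge1/4$ when $b\ge1/2$, and when $b<1/2$ we have $\omega>1/2$.
\end{proof}

The next lemma supplies our test functions.

\begin{lemma}\label{chirp}
If $M\ge2$ is an integer and $0<\sigma\le1/M$, then
$$
M\Gamma_B\ge\sum_{\substack{1\le l<M\\ \theta_l\ge l\sigma}}\frac{\omega_l}{l}-\frac b2+\log(M\sigma)-4 .
$$
\end{lemma}

\begin{proof}
Let $a_n=M^{-1/2}e(\sigma n^2/4)$ for $1\le n\le M$, and $a_n=0$ otherwise. The corresponding wave focuses at time $\pi\sigma/2$. We have $R_0=1/M$, and $h_l=0$ for $l\ge M$. For $1\le l<M$, summing a geometric series gives
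$$
R_l=\frac{M-l}{M^2},\qquad |h_l(y)|\le\frac1{2M\|y-l\sigma/2\|}.
$$
Put $x=1/(M\sigma)\ge1$. If $\theta_l\ge l\sigma$, then $\|y-l\sigma/2\|\ge l\sigma/2$ for $\theta_l\le y\le1$. Hence $M\int_{\theta_l}^1|h_l|^2\le\min(1,x/l)$, and
$$
ME_l=M\omega_lR_l-M\int_{\theta_l}^1|h_l|^2\,dy\ge\omega_l-\frac lM-\min(1,x/l).
$$
If $\theta_l<l\sigma$, then $ME_l\ge-\theta_l\ge-l/M$. Insert these bounds in \eqref{E}, and use $\sum_{l\ge1}l^{-1}\min(1,x/l)\le3+\log x$.
\end{proof}

When $\sigma=1/M$, nearly all of the loss from the omitted terms is due to the multiples of a single integer.

\begin{lemma}\label{farey}
Let $M\ge2$ be an integer, and let $d$ be the least denominator of a rational number in $(b-1/M,b)$. Then
$$
M\Gamma_B\ge\sum_{1\le l<M,\ d\nmid l}\frac{\omega_l}{l}-\frac b2-8 .
$$
\end{lemma}

\begin{proof}
Recall that $\omega_l=0$ when $\theta_l=0$. By Lemma \ref{chirp} it suffices to show that $\sum1/l\le4$, where the sum is over all $l<M$ such that $0<\theta_l<l/M$ and $d\nmid l$.

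List the reduced fractions in $(b-1/M,b)$ with denominator less than $M$, in order of their denominators $d=d_0\le d_1\le\cdots$. For $l$ as above, $\lfloor lb\rfloor/l$ is one of these fractions, so $l$ is a multiple of some $d_j$ with $j\ge1$. The first $j+1$ fractions are at mutual distances at least $d_j^{-2}$. Therefore $d_j\ge\sqrt{jM}$, and $j<M$.

The multiples of $d_j$ contribute at most $f(d_j)$, where the function $f(z)=(1+\log(M/z))/z$ is decreasing on $(0,M]$. So the sum is at most
$$
\sum_{j=1}^Mf(\sqrt{jM})\le\int_0^1s^{-1/2}\Big(1+\frac12\log\frac1s\Big)\,ds=4 .
$$
\end{proof}

\begin{lemma}\label{lower}
Suppose $b\notin\N$, $M>K$, and $d\ge2$, where $d$ is as in Lemma \ref{farey}. Then
$$
M\Gamma_B\ge\frac1{128}\log\frac MK-C\Big(1+\frac bd\Big).
$$
\end{lemma}

\begin{proof}
Write $b=k/d+\eta$, where $0<\eta<1/M$ and $\gcd(k,d)=1$. We split the sum in Lemma \ref{farey} at $l=K$.

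The terms with $l\le K$ contribute at least
$$
S(K)-\frac{1+\log K}{d}\ge\frac b2-\frac{1+\log K}d .
$$
Since $M\omega\ge1/4$, we have $1/d\le\lceil b\rceil-k/d=\omega+\eta\le5\omega$. Lemma \ref{arith}(ii) then gives
$$
\frac{1+\log K}{d}\le\frac{\log(5d)+C(1+b)}d\le C\Big(1+\frac bd\Big).
$$

Now consider $K<l<M$. The multiples of $d$ in this range satisfy $\sum1/l\le(1+\log(M/K))/d$. If $d\ge32$, Lemma \ref{arith}(i) shows that the other $l$ contribute at least $\frac1{32}\log(M/K)-C$. If $2\le d<32$, then for $l\le M/64$ with $d\nmid l$ we have $\omega_l\ge1/d-l\eta\ge1/64$. These $l$ contribute at least $\frac1{128}\log(M/K)-C$.
\end{proof}

\section{Proof of Theorem \ref{gapthm}}\label{sec:gap}

We begin with part (i). If $\|a\|_{\ell^2}=1$, then Lemma \ref{formula} and \eqref{basic} give
\begin{equation}\label{upper}
E(a)\le R_0\Big(S(K-1)-\frac b2\Big)+\frac1K\sum_{l\ge K}R_l\le\frac1{2K}.
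\end{equation}
This proves the upper bound, which is in fact valid for every $b\notin\N$.

For the lower bound take $M=\lceil Ke^{A(1+b/q)}\rceil$, where $A\ge1$ is a large absolute constant. By Lemma \ref{arith}(ii), $M\ge e^{b/2}$, and so $d\ge q\ge2$. Lemma \ref{lower} gives
$$
M\Gamma_B\ge(A/128-C)(1+b/q)\ge1 ,
$$
which proves (i).

For part (ii), put $\eta=\{b\}<e^{-b/2}$ and $\gamma=\sqrt\eta\,e^{-b/4}$, so that $\eta<\gamma<1$. Let $\|a\|_{\ell^2}=1$. Since $|h_l|\le1$ and $\theta_l\le l\eta$, we have $E_l\le\min(l\eta,R_l)$. Let $m=\lceil\gamma/\eta\rceil$. Then $m\eta\le2\gamma$ and $me^{b/2}\ge1/\gamma$, so
$$
E(a)\le-\frac b2R_0+m\eta+R_0\sum_{m<l\le me^{b/2}}\frac1l+\gamma\sum_{l\ge1}R_l\le\frac52\gamma .
$$

For the lower bound, let $M=\lceil e^3/\gamma\rceil$. If $M\eta\le1$, we apply Lemma \ref{chirp} with $\sigma=\eta$. Here $\theta_l=l\eta$ and $\omega_l=1-l\eta$ for $l<M$, so
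$$
M\Gamma_B\ge\log M-1-\frac b2+\log(M\eta)-4=2\log(M\gamma)-5\ge1 .
$$

If $M\eta>1$, then $\eta\ge c\gamma$, and it is enough to show that $\Gamma_B\ge c\eta$. From $\eta<e^{-\eta/2}$ we get $\omega=1-\eta>1/4$. For $m'=\lceil1/\eta\rceil-1$ we have
$$
S(m')\ge\log(1/\eta)-1>b/2-1,
$$
so Lemma \ref{arith}(i) gives $K\le C/\eta$. Apply Lemma \ref{lower} with $M'=\lceil A/\eta\rceil$ in place of $M$, where $A$ is large. The interval $(b-1/M',b)$ lies in $(\lfloor b\rfloor,\lfloor b\rfloor+\eta)$. Hence $d>1/\eta>1$, and $b/d\le be^{-b/2}\le1$. For a suitable absolute constant $A$ we obtain $M'\Gamma_B\ge1$. This completes the proof.

\begin{proof}[Proof of Corollary \ref{rates}]
In (i) and (ii), the function $S$ depends only on $\beta$.

In (i), $\omega_l$ is periodic with mean $(s-1)/(2s)$. Thus $S(m)=\frac{s-1}{2s}\log m+O_s(1)$, and $K\asymp e^{Ns/(s-1)}$. A fraction with denominator $q$ which is less than $b$ differs from $b$ by at least $1/(qs)$. So $q>e^{b/2}/s$, and for large $N$ we have $\Gamma_B\asymp1/K$. For the remaining $N$ it suffices that $\Gamma_B>0$.

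In (ii), the equidistribution of $\{l\beta\}$ gives $S(m)=(\frac12+o(1))\log m$, so $\log K=N+o(N)$. Also $q\to\infty$, and the first assertion follows. If $\beta$ is not a Liouville number, then $q$ grows exponentially in $N$. Moreover, the discrepancy of $(l\beta)_{l\le m}$ is then $O(m^{-\delta})$ for some $\delta>0$ \cite[Chapter 2, Section 3]{KN}, so $\xi(\beta)$ converges. Since $2\omega_l=1+(1-2\{l\beta\})$, we get $|2S(m)-\log m-\xi(\beta)|\le1$ for large $m$. Hence $\log K=N-\xi(\beta)+O(1)$.

The second assertion in (iii) is a case of Theorem \ref{gapthm}(ii). In the first, $\omega_l=\{l\eta\}$. Comparison with an integral gives $\sum_{l\le n}\omega_l=n/2+O(1/\eta+n\eta)$, and also $S(m)\le m\eta$. Summing by parts, we find that for $m\ge1/(4\eta)$,
$$
S(m)=\tfrac12\log(m\eta)+O\big(1+\eta|\log(m\eta)|\big).
$$
By Lemma \ref{arith}(ii), $|\log(K\eta)|\le CN$, and therefore $\log(K\eta)=N+O(1)$. Finally, $q\ge2$ and $1/q\le\eta+e^{-b/2}\le C/N$, so $\Gamma_B\asymp1/K$.
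\end{proof}

\section{Proof of Theorem \ref{widththm}}\label{sec:width}

Parts (i) and (ii) follow from a single inequality.

\begin{lemma}\label{cut}
If $\|u\|_{L^2}=1$ and $0<r<1$, then
$$
\Gamma_B\sum_{n,m}\big(1-r^{|n-m|}\big)\rho_n\rho_m\le J_{B,1}-W_B(u)+1-r .
$$
\end{lemma}

\begin{proof}
By continuity we may assume that $a$ has finite support. Put
$$
A(l,k)=\sum_na_n\bar a_{n+l}\bar a_{n+k}a_{n+l+k},\qquad w(j)=\int_0^be(-js)\,ds .
$$
Then $A(l,k)=A(k,l)=A(-l,-k)$, and $|h_l(y)|^2=\sum_kA(l,k)e(-ky)$.

For $l\ge1$, let $\kappa_l$ be the $1$-periodic function equal to $\mathbf 1_{[0,\theta_l)}-\theta_l$ on $[0,1)$. It has mean zero, and $\int_0^1\kappa_l(y)e(-ky)\,dy=l\,w(lk)$ for $k\ne0$. Therefore, for $0<r\le1$,
\begin{equation}\label{poisson}
\sum_{k\ne0}r^{|k|}A(l,k)w(lk)=\frac1l\int_0^1(P_r*\kappa_l)|h_l|^2\,dy\le\frac{R_l}l .
\end{equation}
Here $P_r$ is the Poisson kernel, $P_1*\kappa_l$ means $\kappa_l$, and we have used $\kappa_l\le1$. Define
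$$
D_r(a)=\frac12\sum_{l\ne0}\sum_{k\ne0}r^{|l|+|k|}A(l,k)w(lk).
$$
By \eqref{E} and \eqref{poisson}, $E(a)=-\frac b2R_0+D_1(a)$. Write
$$
1-r^{|l|+|k|}=(1-r^{|l|})+r^{|l|}(1-r^{|k|}),
$$
and interchange $l$ and $k$ in the sum arising from the second term. Using \eqref{poisson} and \eqref{basic}, we obtain
\begin{equation}\label{cost}
\begin{aligned}
D_1(a)-D_r(a)&=\sum_{l\ge1}(1-r^l)\sum_{k\ne0}(1+r^{|k|})A(l,k)w(lk)\\
&\le2\sum_{l\ge1}\frac{1-r^l}{l}R_l\le1-r .
\end{aligned}
\end{equation}

Now cut $\Z$ between $n$ and $n+1$ with probability $1-r$, independently for each $n$. This divides $\Z$ into random intervals $I$. A set of diameter $j$ lies in a single interval with probability $r^j$, and the set $\{n,n+l,n+k,n+l+k\}$ has diameter $|l|+|k|$. Hence
$$
-\frac b2R_0+D_r(a)=\mathbb E\sum_IE(a\mathbf 1_I)\le\Gamma_B\,\mathbb E\sum_I\Big(\sum_{n\in I}\rho_n\Big)^2=\Gamma_B\sum_{n,m}r^{|n-m|}\rho_n\rho_m .
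$$
Add \eqref{cost}, and note that $J_{B,1}-W_B(u)=\Gamma_B-E(a)$.
\end{proof}

To prove (i), let $\mu$ be the left side of \eqref{tail}, and take $r=e^{-1/R}$. One of the two tails, say $n>n_0+R$, has mass at least $\mu/2$, while the set $m\le n_0$ has mass at least $1/2$. The double sum in Lemma \ref{cut} is therefore at least $(1-e^{-1})\mu/2\ge\mu/4$. Since $1-r\le1/R$, we get \eqref{tail}.

To prove (ii), divide the inequality of Lemma \ref{cut} by $1-r$, let $r\to1$, and use Fatou's lemma.

For (iii), observe that replacing $b$ by $b-1$ in \eqref{E} increases $E(a)$ by $R_0/2$. Hence a maximizer satisfies $R_0\le2\Gamma_{B-\pi}$. We claim that $\Gamma_{B-\pi}\le C\Gamma_B$. If $q(b)=1$, then $q(b-1)=1$, and the claim follows from Theorem \ref{gapthm}(ii). Otherwise $\Gamma_B\asymp1/K(b)$. Lemma \ref{arith} gives $K(b)\le CK(b-1)$, and the claim follows from \eqref{upper} applied to $b-1$.

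Also $0\le E(a)\le-\frac b2R_0+\frac12(1-R_0)$, so $R_0\le1/2$. The integers $l$ with $|l|<1/(8R_0)$ thus carry at most $\frac14+R_0\le\frac34$ of the total $\sum_{l\in\Z}R_l=1$. Consequently
$$
\sum_{n,m}|n-m|\rho_n\rho_m=\sum_{l\in\Z}|l|R_l\ge\frac1{32R_0}\ge\frac c{\Gamma_B}.
$$
This completes the proof.

\section{Existence of maximizers for other exponents}\label{sec:p}

Here we prove Theorem \ref{pthm}. Let $\Omega=[0,B]\times\T$, and let $J_p$ be the best constant in \eqref{Strich}, so that $J_4=J_{B,1}$. We use the fact that $J_p<\infty$ for $2<p<6$ \cite[Corollary 1.2]{DFGGL}.

Let $\{u_j\}$ be a maximizing sequence for $J_p$. Translate in Fourier space so that $0$ is a median of each $u_j$, and pass to a subsequence which converges weakly to some $v$. Put $w_j=u_j-v$ and
$$
m=\lim_{j\to\infty}\|w_j\|_{L^2}^2=1-\|v\|_{L^2}^2 .
$$
To prove compactness we must show that $m=0$.

\begin{lemma}\label{second}
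For each $\epsilon>0$ there is $C_\epsilon$, independent of $p$ and $B$, such that if $m>0$, then
\begin{equation}\label{secondvar}
\frac{1-(1-m)^{p/2}}{m}\le\Big(\frac{p^2}4+\epsilon\Big)\frac1{2\pi J_p}\int_\Omega|T_tv|^{p-2}+C_\epsilon m^{p/2-1}.
\end{equation}
\end{lemma}

\begin{proof}
Let $Y_j=T_tw_j$, regarded as a $2\pi$-periodic function of $t$ and $x$. Each space-time Fourier coefficient of $Y_j^2$, and each one of $|Y_j|^2$ other than its mean, is a sum of at most two products of Fourier coefficients of $w_j$ with fixed indices. These products tend to $0$. Since $Y_j$ is bounded in $L^p$, it follows that $Y_j\rightharpoonup0$ in $L^p(\Omega)$, and that $Y_j^2\rightharpoonup0$ and $|Y_j|^2\rightharpoonup m/(2\pi)$ in $L^{p/2}(\Omega)$.

For complex $z$ and $y$ we have
$$
\begin{aligned}
|z+y|^p\le{}&|z|^p+p|z|^{p-2}\Re(\bar zy)+\tfrac{p(p-2)}4|z|^{p-4}\Re(\bar z^2y^2)\\
&+\big(\tfrac{p^2}4+\epsilon\big)|z|^{p-2}|y|^2+C_\epsilon|y|^p .
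\end{aligned}
$$
Indeed, by homogeneity we may take $z=1$. Taylor's theorem gives the inequality for small $|y|$, and otherwise the last term dominates. Take $z=T_tv$ and $y=Y_j$, integrate over $\Omega$, and let $j\to\infty$. We obtain
$$
J_p\le J_p(1-m)^{p/2}+\Big(\frac{p^2}4+\epsilon\Big)\frac m{2\pi}\int_\Omega|T_tv|^{p-2}+C_\epsilon J_pm^{p/2},
$$
which is \eqref{secondvar}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pthm}(i)]
Fix $p$ and let $B\le1$. Constants may now depend on $p$, and the notation $o(\cdot)$ refers to $B\to0$, uniformly over maximizing sequences. Put $\lambda=(6-p)/4\in(0,1)$.

Let $M=\lceil B^{-1/2}\rceil$, and take $a_n=M^{-1/2}$ for $1\le n\le M$ and $a_n=0$ otherwise. Then $|T_tu|\ge cM^{1/2}$ for $|x|\le1/(2M)$ and $0\le t\le1/(2M^2)$. Hence $J_p\ge cB^\lambda$.

We show next that $m=o(1)$. Let $w_j^+$ and $w_j^-$ be the parts of $w_j$ with frequencies $n>0$ and $n\le0$. After passing to a subsequence, $\|w_j^\pm\|_{L^2}^2\to m_\pm$, with $m_++m_-=m$. Since $0$ is a median of $u_j$ and $w_j\rightharpoonup0$, we have $m_\pm\le1/2$.

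Let $u'$ and $u''$ be any two of the three functions $v,w_j^+,w_j^-$. Denote their coefficients by $a'$ and $a''$, and put $R_l'=\sum_n|a'_{n+l}|^2|a''_n|^2$. The computation in Lemma \ref{formula} gives
$$
\int_\Omega|T_tu'\,T_tu''|^2\le\frac b2\|a'\|_{\ell^2}^2\|a''\|_{\ell^2}^2+\frac12\sum_{l\ne0}\Big(b+\frac1{|l|}\Big)R_l' .
$$
Here $\sum_lR_l'\le C$, and $R_l'\to0$ as $j\to\infty$ for each fixed $l$. So the upper limit of the left side is at most $CB$. It follows that
\begin{equation}\label{cross}
\limsup_{j\to\infty}\int_\Omega|T_tu'\,T_tu''|^{p/2}=o(J_p).
\end{equation}
Indeed, if $p\le4$, H\"older's inequality bounds the left side of \eqref{cross} by $CB$. If $p>4$, choose $s\in(p,6)$ so close to $6$ that $\vartheta=(s-p)/(s-4)>\lambda$. Since $\int_\Omega|T_tu'\,T_tu''|^{s/2}\le C$, H\"older's inequality gives the bound $CB^\vartheta$.

By comparing the two largest of three complex numbers, one sees that for each $\epsilon>0$,
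$$
|z_1+z_2+z_3|^p\le(1+\epsilon)\sum_i|z_i|^p+C_\epsilon\sum_{i<k}|z_iz_k|^{p/2}.
$$
Together with \eqref{cross}, this gives
$$
\begin{aligned}
1&\le(1+\epsilon)\big[(1-m)^{p/2}+m_+^{p/2}+m_-^{p/2}\big]+C_\epsilon\,o(1)\\
&\le(1+\epsilon)\big[1-(1-2^{1-p/2})m\big]+C_\epsilon\,o(1).
\end{aligned}
$$
As $\epsilon$ is arbitrary, $m=o(1)$.

Finally, $\int_\Omega|T_tv|^2\le B$ and $\int_\Omega|T_tv|^4\le C$. By H\"older's inequality, $\int_\Omega|T_tv|^{p-2}$ is at most $CB$ if $p\le4$, and at most $CB^{2\lambda}$ if $p>4$. In both cases it is $o(J_p)$. So the right side of \eqref{secondvar}, with $\epsilon=1$, is $o(1)$, while the left side is at least $1$. Therefore $m=0$ for all sufficiently small $B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pthm}(ii)]
Constants may now depend on $B$. For $|p-4|\le1/2$,
$$
\big||z|^p-|z|^4\big|+\big||z|^{p-2}-|z|^2\big|\le C|p-4|(1+|z|^5).
$$
Since $J_5<\infty$, it follows that $|J_p-J_4|\le C|p-4|$, and that
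$$
\limsup_{j\to\infty}\big(J_4-W_B(u_j)\big)\le C|p-4|,\qquad\int_\Omega|T_tv|^{p-2}\le B+C|p-4| .
$$
Apply \eqref{tail} to $u_j$, and let $j\to\infty$ and then $R\to\infty$. This gives $m\le C|p-4|/\Gamma_B$.

Suppose there were exponents $p\to4$ with maximizing sequences for which $m>0$. Passing to the limit in \eqref{secondvar} would give $2\le(4+\epsilon)B/(2\pi J_4)$ for every $\epsilon>0$. Hence $J_4\le B/\pi$, contrary to Theorem \ref{gapthm}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pthm}(iii)]
Since $T_\pi u(x)=u(x+\pi)$, the norm $\|T_tu\|_{L^p}$ has period $\pi$ in $t$. So if $B\in\pi\N$ and $\{u_j\}$ is a maximizing sequence, then $\{u_j(jx)\}$ is also one. The frequencies of $u_j(jx)$ are at least $j$ apart. A strong limit of Fourier translates of these functions would therefore have just one frequency, and its wave would have constant modulus. By H\"older's inequality such a function minimizes the left side of \eqref{Strich} on the unit sphere, and any function of nonconstant modulus gives a larger value. So the limit could not be a maximizer.
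\end{proof}

\section{Ground states of the periodic DMNLS equation}\label{sec:DM}

For functions of period $L$, the dispersion-managed nonlinear Schr\"odinger (DMNLS) equation with zero average dispersion is $u_t=-i\nabla H_L(u)$, where
$$
H_L(u)=-\frac{2\pi}L\int_0^L\int_0^1|e^{it\partial_x^2}u|^4\,dt\,dx .
$$
It is globally well posed in $L^2$, and it conserves $H_L$ and the mass $\mu=\int_0^L|u|^2\,dx$ \cite[Section 6]{AA}. Ground states are the minimizers of $H_L$ at fixed mass.

Put $B=(2\pi/L)^2$, so that $b=4\pi/L^2$, and let $v(x)=u(Lx/2\pi)$. A change of variables gives $H_L(u)=-W_B(v)/B$ and $\|v\|_{L^2}^2=\mu\sqrt B$. The ground-state energy is therefore
$$
I_{L,\mu}=-\mu^2\Big(\frac{4\pi}{L^2}+\Gamma_B\Big),
$$
and Theorem \ref{gapthm} estimates its second term. For $L<2\sqrt\pi$ and $b$ not exceptional, Theorem \ref{widththm} shows that the ground states have Fourier width comparable to $1/\Gamma_B$. This width grows at least exponentially in $1/L^2$ as $L\to0$. We also obtain a bound which holds for all time.

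\begin{corollary}
Suppose $4\pi/L^2\notin\N$ and $\epsilon>0$. Let $u$ be a solution of mass $\mu>0$ whose initial data satisfy $H_L(u)\le I_{L,\mu}+\epsilon\mu^2\Gamma_B$. Then at each time, all but a fraction $8\epsilon$ of the mass of $u$ is carried by at most $1+2/(\epsilon\Gamma_B)$ consecutive Fourier modes.
\end{corollary}

\begin{proof}
By the conservation laws, $J_{B,1}-W_B(v/\|v\|_{L^2})\le\epsilon\Gamma_B$ at all times. Apply \eqref{tail} with $R=1/(\epsilon\Gamma_B)$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{AA} O. Adekoya and J. P. Albert, Maximizers for Strichartz inequalities on the torus, {\it Nonlinearity} 35 (2022); arXiv:2002.04057.

\bibitem{BM} M. Balazard and B. Martin, Sur certaines \'equations fonctionnelles approch\'ees, li\'ees \`a la transformation de Gauss, arXiv:1807.05719.

\bibitem{bourgain} J. Bourgain, Fourier transform restriction phenomena for certain lattice subsets and applications to nonlinear evolution equations I, {\it Geom. Funct. Anal.} 3 (1993), 107--156.

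\bibitem{DFGGL} Y. Deng, C. Fan, S. Guo, Z. Guo and Y. Luo, Sharp Strichartz estimates on the one-dimensional torus, arXiv:2609.18670.

\bibitem{HHMV} S. Herr, D. Hundertmark, J. L. Marzuola and T. Van Hoose, On analyticity of solitons for the periodic dispersion-managed nonlinear Schr\"odinger equation, arXiv:2609.07535.

\bibitem{HL} D. Hundertmark and Y.-R. Lee, On non-local variational problems with lack of compactness related to non-linear optics, {\it J. Nonlinear Sci.} 22 (2012), 1--38.

\bibitem{KN} L. Kuipers and H. Niederreiter, {\it Uniform Distribution of Sequences}, Wiley, 1974.

\bibitem{kunze} M. Kunze, On a variational problem with lack of compactness related to the Strichartz inequality, {\it Calc. Var. Partial Differential Equations} 19 (2004), 307--336.

\bibitem{MV} A. Moyua and L. Vega, Bounds for the maximal function associated to periodic solutions of one-dimensional dispersive equations, {\it Bull. Lond. Math. Soc.} 40 (2008), 117--128.

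\end{thebibliography}

\end{document}
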